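\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}_n}
\newcommand{\Nn}{\mathcal{N}_n}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\Xn}{\mathcal{X}_n}
\newcommand{\Sp}{\mathcal{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tolaw}{\stackrel{law}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nodal area of arithmetic random waves]
{A short proof of the limit law for the\\ nodal area of arithmetic random waves}
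\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cammarota proved that the standardized nodal area of arithmetic random waves on
$\T$ converges in law to $(5-\chi)/\sqrt{10}$, where $\chi$ is chi-squared with five
degrees of freedom. We give a short proof which assumes neither the variance
asymptotics of Benatar and Maffucci nor their bounds for lattice point correlations.
By the divergence theorem, the area is the integral of a square-integrable function
of the gradient and the Hessian, so one covariance inequality controls all the higher
Wiener chaoses. The estimate needed for correlations of length six follows from the
one for length four by the Cauchy--Schwarz inequality, and the latter is proved by
counting divisors. The two-point Kac--Rice formula, the singular set and incidence
theorems are not used.
\end{abstract}

\maketitle

\section{Introduction and framework}

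\subsection{Toral eigenfunctions}

Let $\T=\R^3/\Z^3$ and $e(t)=e^{2\pi i t}$. For a positive integer $n$ put
\[
\Lambda_n=\{\lambda\in\Z^3:\|\lambda\|^2=n\},\qquad \Nn=|\Lambda_n|,\qquad E_n=4\pi^2n .
\]
The solutions of $\Delta\phi+E_n\phi=0$ on $\T$ are the linear combinations of the
functions $e(\ip{\lambda}{\cdot})$, $\lambda\in\Lambda_n$. We write $\mathcal E_n$ for
the space of real solutions. Throughout, $n\not\equiv0,4,7\pmod 8$, and limits are
taken as $n\to\infty$ through such integers.

\subsection{Arithmetic random waves}

The \emph{arithmetic random wave} is the random element
\[
f_n(x)=\frac1{\sqrt{\Nn}}\sum_{\lambda\in\Lambda_n}a_\lambda\, e(\ip{\lambda}{x}),
\qquad a_{-\lambda}=\overline{a_\lambda},
\]
of $\mathcal E_n$. Here the numbers $\sqrt2\operatorname{Re}a_\lambda$ and
$\sqrt2\operatorname{Im}a_\lambda$, with one $\lambda$ chosen from each antipodal pair,
are the coordinates of a standard Gaussian vector $\xi\in\R^{\Nn}$. We are concerned
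with the \emph{nodal area}
\[
\A=\Area(f_n^{-1}(0)).
\]

\subsection{Prior work on this model}

Rudnick and Wigman \cite{RW} found the mean nodal volume in every dimension and bounded
its variance.

\subsubsection{Nodal length}
On the two-dimensional torus, the asymptotic variance is due to Krishnapur, Kurlberg and
Wigman \cite{KKW}. Marinucci, Peccati, Rossi and Wigman \cite{MPRW} obtained the limit
laws by showing that the fourth Wiener chaos dominates. We keep this strategy.

\subsubsection{Nodal area}
Benatar and Maffucci \cite{BM} proved, with a power saving in the error, that
\begin{equation}\label{var}
\Var(\A)\sim\frac{32}{375}\,\frac{n}{\Nn^2}.
\end{equation}
They expand the two-point Kac--Rice density outside a singular set, which is estimated
separately. They then bound the correlations of length four by means of a formula of
Pall, and those of length six by a refinement of an incidence theorem of Fox, Pach,
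Sheffer, Suk and Zahl \cite{FPSSZ}.

Cammarota \cite{C} found the limit law of $\A$. She computes the chaos expansion and
disposes of the higher chaoses by comparing the variance of the fourth with \eqref{var}.
Notarnicola \cite{N} recovered her theorem and extended it to intersections of nodal
surfaces, using a partition into singular and non-singular regions together with the
arithmetic results of \cite{BM}. More recently, Stecconi and Todino \cite{ST} simplified
the formulas for the individual chaotic components of a nodal volume. Their variance
bound for the $q$-th component carries a factor $2^q$ and is not intended to be summed
over $q$.

\section{Main result and outline of the proof}

We prove \cite[Theorem 1]{C}, and obtain \eqref{var} along the way.

\begin{theorem}\label{th}
As $n\to\infty$ with $n\not\equiv0,4,7\pmod 8$,
\[
\frac{\A-\E[\A]}{\sqrt{\Var(\A)}}\tolaw\frac{5-\chi}{\sqrt{10}},
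\]
where $\chi$ has the chi-squared distribution with five degrees of freedom.
\end{theorem}

The difficulty is to show that the chaoses of order greater than four are negligible.
Two observations shorten this step.

The first removes the singular set. The usual representation
$\A=\int\delta_0(f_n)\|\nabla f_n\|$ has an integrand which is not square-integrable. We
integrate instead the mean curvature of the level surfaces over $\{f_n>0\}$. This
integrand is $O(\|\nabla^2f_n\|/\|\nabla f_n\|)$, which in dimension three has a finite
second moment. The standard covariance inequality for functions of Gaussian vectors then
bounds the whole tail of the expansion by the number of $6$-correlations
(Lemma~\ref{tail}). The identity we use is a variant of the closed Kac--Rice formulas of
Angst and Poly \cite{AP} and Jubin \cite{J}, which were introduced to study the
regularity of the law of a nodal volume.

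The second removes the incidence theorem. Only the bound $o(\Nn^4)$ is needed for the
number of $6$-correlations. It follows from the estimate for $4$-correlations by cutting
the sphere into cells of diameter $\delta$: the Cauchy--Schwarz inequality loses a factor
$\delta^{-2}$, while localization gains a factor $\delta^3$ (Lemma~\ref{six}).

The chaoses of order at most four are read off from the mean nodal area of a translate of
$f_n$. Up to negligible terms, the fourth is an affine function of $\|W_n\|^2$, where
$W_n$ is an asymptotically Gaussian traceless symmetric $3\times3$ matrix. This accounts
for the five degrees of freedom.

From number theory we quote Siegel's lower bound for $\Nn$, equidistribution on the sphere
without a rate, and the divisor bound. From probability we quote the Kac--Rice formula for
the mean and basic facts on Hermite expansions. Each is stated where it is needed.

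\subsection{Notation}
We write $\theta_\lambda=\lambda/\sqrt n$, and $\sigma$ for the uniform probability measure
on the unit sphere $\Sp$. Matrices carry the inner product $\ip{B}{B'}=\tr(B^TB')$ and the
corresponding norm. The normalized gradient and Hessian are
\[
\tn=\sqrt{3/E_n}\;\nabla,\qquad \tn^2=(3/E_n)\,\nabla^2 .
\]
Constants implied by $\ll$ and $O(\cdot)$ do not depend on $n$. They may depend on
$\eps>0$, which is arbitrary and may change from line to line.

\section{Lattice points on spheres: equidistribution and spectral correlations}

\subsection{Properties of the frequency set}
By the theorems of Gauss and Siegel (see \cite[Section 1]{BRS}), for the integers $n$ under
consideration,
\begin{equation}\label{siegel}
\Nn\gg n^{1/2-\eps}.
\end{equation}
Permuting the coordinates or changing their signs preserves $\Lambda_n$, so
\begin{equation}\label{iso}
\frac1{\Nn}\sum_{\lambda\in\Lambda_n}\theta_\lambda\theta_\lambda^T=\frac13 I .
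\end{equation}
It follows that $(f_n(x),\tn f_n(x))$ is a standard Gaussian vector in $\R^4$ for each $x$.

\subsection{Equidistribution}
The solution of Linnik's problem by Duke \cite{D,DS} and by Golubeva and Fomenko \cite{GF}
states that
\begin{equation}\label{duke}
\mu_n:=\frac1{\Nn}\sum_{\lambda\in\Lambda_n}\delta_{\theta_\lambda}\longrightarrow\sigma
\qquad\text{weakly.}
\end{equation}

\subsection{Spectral correlations}
Let $\Cn(\ell)$ be the set of \emph{$\ell$-correlations}, that is, of tuples in
$\Lambda_n^\ell$ with sum zero. A $4$-correlation is \emph{degenerate} if
$\lambda_1=-\lambda_j$ for some $j\in\{2,3,4\}$; the remaining two entries are then opposite
as well. Let $\Xn(4)$ be the set of non-degenerate $4$-correlations.

\begin{lemma}\label{four}
We have $|\Xn(4)|\ll n^{7/8+\eps}$. In particular, by \eqref{siegel}, $|\Xn(4)|=o(\Nn^2)$.
\end{lemma}

This estimate is due to Benatar and Maffucci \cite{BM}. Appendix~\ref{app} contains a short
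elementary proof.

\begin{lemma}\label{six}
We have $|\Cn(6)|=o(\Nn^4)$.
\end{lemma}

\begin{proof}
Let $r_\ell(k)$ be the number of tuples in $\Lambda_n^\ell$ with sum $k$. These numbers are
the Fourier coefficients of $K^\ell$, where
$K(x)=\sum_{\lambda\in\Lambda_n}e(\ip{\lambda}{x})$ is real. If $k=\lambda_1+\lambda_2\neq0$,
then all but at most two of the representations $k=\lambda_3+\lambda_4$ give an element
$(\lambda_1,\lambda_2,-\lambda_3,-\lambda_4)$ of $\Xn(4)$. Hence, by Lemma~\ref{four},
\begin{equation}\label{sidon}
\sum_k(r_2(k)-2)_+\le\Nn+|\Xn(4)|=o(\Nn^2),\qquad
r_4(k)\le\int_{\T}K^4\le3\Nn^2+|\Xn(4)|\ll\Nn^2 .
\end{equation}

Fix $0<\delta<1$. Partition $\Lambda_n$ into $O(\delta^{-2})$ cells $\Gamma$ of diameter at
most $\delta\sqrt n$, and split $K=\sum_\Gamma K_\Gamma$ accordingly. By Cauchy--Schwarz,
$K^2\ll\delta^{-2}\sum_\Gamma|K_\Gamma|^2$. Multiplying by $K^4$ and integrating, we get
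\[
|\Cn(6)|=\int_{\T}K^6
\ll\delta^{-2}\sum_\Gamma\sum_{\lambda,\lambda'\in\Gamma}r_4(\lambda'-\lambda)
\le\delta^{-2}\sum_{\|k\|\le\delta\sqrt n}r_2(k)\,r_4(k).
\]
By \eqref{sidon}, the last sum is at most $2\Nn^4\,\mu_n^{*4}(B_\delta)+o(\Nn^4)$, where
$B_\delta$ is the closed ball of radius $\delta$ about the origin of $\R^3$. By \eqref{duke},
the convolution powers $\mu_n^{*4}$ converge weakly to $\sigma^{*4}$. This measure has a
bounded density, since its Fourier transform $(\sin\|t\|/\|t\|)^4$ is integrable on $\R^3$.
Therefore
\[
\limsup_{n\to\infty}\frac{|\Cn(6)|}{\Nn^4}\ll\delta^{-2}\sigma^{*4}(B_\delta)\ll\delta,
\]
with absolute constants. Let $\delta\to0$.
\end{proof}

This argument is a rudimentary form of the cell decompositions of incidence geometry
\cite{CEGSW}. It is also related to the count of short differences in a Sidon set by
Erd\H os and Tur\'an \cite{ET}.

\section{Chaotic expansion of $\A$}

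\subsection{Wiener chaos expansion}
We refer to \cite{NP} for background. Let $H_j$ be the monic Hermite polynomials and
$H_\alpha(\xi)=\prod_iH_{\alpha_i}(\xi_i)$. The $q$-th \emph{Wiener chaos} $\mathcal H_q$ is
spanned by the $H_\alpha(\xi)$ with $|\alpha|=q$. It contains $H_\alpha(Z)$ whenever
$|\alpha|=q$ and $Z$ is a standard Gaussian vector depending linearly on $\xi$. A
square-integrable $F=F(\xi)$ is the orthogonal sum of its projections $F[q]\in\mathcal H_q$.
We use two standard facts.

The first is a form of Stroock's formula \cite{S}. If $F=\sum c_\alpha H_\alpha(\xi)$, the
expansion $e^{\ip{z}{\xi}-\|z\|^2/2}=\sum z^\alpha H_\alpha(\xi)/\alpha!$ gives
\[
\E[F(\xi+z)]=\E\big[F(\xi)\,e^{\ip{z}{\xi}-\|z\|^2/2}\big]=\sum_\alpha c_\alpha z^\alpha .
\]
Let $P_q(z)$ be the homogeneous part of degree $q$ of this power series. Since
$\xi^\alpha-H_\alpha(\xi)$ has degree less than $|\alpha|$,
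\begin{equation}\label{stroock}
F[q]\ \text{ is the projection of }P_q(\xi)\text{ onto }\mathcal H_q .
\end{equation}

The second is Arcones' inequality \cite[Lemma 1]{A}. Let $Z,Z'$ be jointly Gaussian standard
vectors in $\R^k$, with cross-covariances $\rho_{ij}=\E[Z_iZ'_j]$. If $G(Z)$ is
square-integrable and orthogonal to all polynomials in $Z$ of degree less than six, then
\begin{equation}\label{arcones}
\big|\E[G(Z)G(Z')]\big|\le\Big(\sum_{i,j}|\rho_{ij}|\Big)^6\,\E[G(Z)^2].
\end{equation}
Indeed, if $G_q$ is the symmetric tensor of Hermite coefficients of degree $q$, the covariance
is $\sum_{q\ge6}q!\,\ip{G_q}{\rho^{\otimes q}G_q}$, and the operator norm of $\rho$ is at most
$\min(1,\sum|\rho_{ij}|)$.

\subsection{Higher order chaoses}
Fix $\phi\in\mathcal E_n$. The value and the gradient of $f_n+\phi$ at a point have a joint
density in $\R^4$ which is bounded uniformly in the point. By Bulinskaya's lemma
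\cite[Proposition 6.11]{AW}, zero is therefore almost surely a regular value of $f_n+\phi$.
In particular this holds for $f_n$.

For $v\in\R^3\setminus\{0\}$ and a symmetric $3\times3$ matrix $B$, put
\[
h(v,B)=\mathbf 1_{\{\tr B<0\}}\left(\frac{\ip{Bv}{v}}{\|v\|^3}-\frac{\tr B}{\|v\|}\right).
\]
We regard $Y_n(x)=(\tn f_n(x),\tn^2f_n(x))$ as a stationary Gaussian field with values
in $\R^9$.

\begin{lemma}\label{curv}
We have $\E[h(Y_n(x))^2]\le81$ and, almost surely,
\begin{equation}\label{div}
\A=\sqrt{E_n/3}\int_{\T}h(Y_n(x))\,dx .
\end{equation}
In particular $\A$ is square-integrable.
\end{lemma}

\begin{proof}
Clearly $|h(v,B)|\le3\|B\|/\|v\|$. The gradient and the Hessian of $f_n$ at $x$ are
independent, because the third moments of $\mu_n$ vanish. Moreover
$\E\|\tn^2f_n(x)\|^2=9$, and $\E\|Z\|^{-2}=1$ for a standard Gaussian vector $Z$ in $\R^3$.
This gives the bound. By Fubini's theorem it also shows that, almost surely,
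$\nabla f_n\ne0$ almost everywhere and $\|\nabla^2f_n\|/\|\nabla f_n\|$ is integrable
over $\T$.

Almost surely, $\{f_n>0\}$ has smooth boundary $f_n^{-1}(0)$, with outward normal
$-\nabla f_n/\|\nabla f_n\|$. For $\eta>0$ put $s_\eta=(\|\nabla f_n\|^2+\eta)^{1/2}$. The
divergence theorem gives
\[
\int_{f_n^{-1}(0)}\frac{\|\nabla f_n\|}{s_\eta}
=-\int_{\{f_n>0\}}\dv\frac{\nabla f_n}{s_\eta}
=\int_{\{f_n>0\}}\left(\frac{\ip{\nabla^2f_n\,\nabla f_n}{\nabla f_n}}{s_\eta^3}
-\frac{\Delta f_n}{s_\eta}\right).
\]
The last integrand is dominated by $3\|\nabla^2f_n\|/\|\nabla f_n\|$. Letting $\eta\to0$, and
noting that $f_n>0$ exactly when $\Delta f_n<0$, we obtain \eqref{div}.
\end{proof}

\begin{lemma}\label{tail}
For all large $n$,
\[
\E\Big[\Big(\sum_{q\ge6}\A[q]\Big)^2\Big]\ll\frac{n\,|\Cn(6)|}{\Nn^6}
=o\Big(\frac n{\Nn^2}\Big).
\]
\end{lemma}

\begin{proof}
For a vector $v$ and a symmetric matrix $B$,
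\[
\Var\big(\ip{v}{\tn f_n(x)}+\ip{B}{\tn^2f_n(x)}\big)
=\int_{\Sp}\big(3\ip{v}{\theta}^2+9\ip{B\theta}{\theta}^2\big)\,d\mu_n(\theta).
\]
By \eqref{duke}, this quadratic form in $(v,B)$ has a positive definite limit. Thus, for large
$n$, the covariance matrix $\Sigma_n$ of $Y_n(x)$ has a uniformly bounded inverse. The vector
$Z(x)=\Sigma_n^{-1/2}Y_n(x)$ is standard Gaussian, and
\[
\rho_{ij}(x-y):=\E[Z_i(x)Z_j(y)]
=\frac1{\Nn}\sum_{\lambda\in\Lambda_n}c_{ij}(\lambda)\,e(\ip{\lambda}{x-y}),
\qquad c_{ij}(\lambda)=O(1).
\]
Expanding the sixth power of the real function $\rho_{ij}$ gives
$\int_{\T}\rho_{ij}^6\ll|\Cn(6)|/\Nn^6$.

Let $G$ be the function $h\circ\Sigma_n^{1/2}$ with its Hermite terms of degree less than six
removed, so that $\E[G(Z(x))^2]\le81$. Orthogonal projections commute with the integral in
\eqref{div}, and hence
\[
\sum_{q\ge6}\A[q]=\sqrt{E_n/3}\int_{\T}G(Z(x))\,dx .
\]
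By \eqref{arcones}, the second moment of this variable is
$\ll n\sum_{i,j}\int_{\T}\rho_{ij}^6$. Lemma~\ref{six} completes the proof.
\end{proof}

\subsection{Second and fourth order chaos}
The formulas in the next lemma are known; see \cite{RW,C,ST}. The use of Green's identity
follows \cite{PR,ST}, and the averaging over the sphere follows \cite{ST}.

\begin{lemma}\label{low}
We have $\E[\A]=4\sqrt{n/3}$, and $\A[q]=0$ if $q=2$ or $q$ is odd. Moreover
\[
\A[4]=\E[\A]\,Q(f_n),\qquad\text{where}\quad
Q(\phi)=\frac1{120}\int_{\T}\big(5\phi^4-\|\tn\phi\|^4\big).
\]
\end{lemma}

\begin{proof}
The odd projections vanish because $\A$ is an even function of $\xi$. Translating $\xi$ amounts
to adding some $\phi\in\mathcal E_n$ to $f_n$. Let $\gamma$ be the standard Gaussian density and
$Z$ a standard Gaussian vector in $\R^3$. Since $f_n(x)$ and $\nabla f_n(x)$ are independent,
the Kac--Rice formula for the mean \cite[Theorem 6.8]{AW} reads
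\begin{equation}\label{rice}
\E\big[\Area\{f_n+\phi=0\}\big]
=\sqrt{E_n/3}\int_{\T}\gamma(\phi(x))\,\E\|Z+\tn\phi(x)\|\,dx .
\end{equation}
We expand the right-hand side in powers of $\phi$. The even function $\psi(s)=\E|Z_1+s|$
satisfies $\psi''=2\gamma$, so $\psi(s)=\sqrt{2/\pi}\,(1+s^2/2-s^4/24+O(s^6))$. Since
\begin{equation}\label{arch}
\int_{\Sp}|\ip{v}{\theta}|^j\,d\sigma(\theta)=\frac{\|v\|^j}{j+1},
\end{equation}
we have $\E\|Z+v\|=2\int_{\Sp}\psi(\ip{v}{\theta})\,d\sigma(\theta)$. Thus, up to terms of
order six in $(u,v)$,
\[
\frac\pi2\,\gamma(u)\,\E\|Z+v\|
=1+\Big(\frac{\|v\|^2}6-\frac{u^2}2\Big)
+\Big(\frac{u^4}8-\frac{u^2\|v\|^2}{12}-\frac{\|v\|^4}{120}\Big)+\cdots.
\]
Multiplying $\Delta\phi=-E_n\phi$ by $\phi$ and by $\phi^3$, and integrating by parts, gives
\begin{equation}\label{green}
\int_{\T}\|\tn\phi\|^2=3\int_{\T}\phi^2,\qquad
\int_{\T}\phi^2\|\tn\phi\|^2=\int_{\T}\phi^4 .
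\end{equation}
So the parts of \eqref{rice} of degree $0$, $2$ and $4$ are $4\sqrt{n/3}$, $0$ and
$4\sqrt{n/3}\,Q(\phi)$. In view of \eqref{stroock}, it remains to check that
$Q(f_n)\in\mathcal H_4$. As $H_4(t)=t^4-6t^2+3$, it follows from \eqref{arch} and the first
identity in \eqref{green} that
\[
24\,Q(f_n)=\int_{\T}\int_{\Sp}
\Big(H_4(f_n(x))-H_4\big(\ip{\tn f_n(x)}{\theta}\big)\Big)\,d\sigma(\theta)\,dx
\in\mathcal H_4 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th}}

\subsection{Asymptotic behavior of the fourth order chaos}
The matrices $T_\lambda=\theta_\lambda\theta_\lambda^T-I/3$ lie in the five-dimensional space of
traceless symmetric matrices, and
$\ip{T_\lambda}{T_{\lambda'}}=\ip{\theta_\lambda}{\theta_{\lambda'}}^2-1/3$. Their sum is zero by
\eqref{iso}. Put
\begin{equation}\label{W}
W_n=\frac1{\sqrt{\Nn}}\sum_{\lambda\in\Lambda_n}|a_\lambda|^2\,T_\lambda
=\frac2{\sqrt{\Nn}}\sum_{\lambda\in\Lambda_n/\pm}(|a_\lambda|^2-1)\,T_\lambda .
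\end{equation}
The variables $|a_\lambda|^2$ in the last sum are independent and exponential with mean one.

\begin{lemma}\label{quartic}
We have $\Nn\,Q(f_n)-\big(\frac15-\frac3{20}\|W_n\|^2\big)\to0$ in $L^2(\mathbb P)$.
\end{lemma}

\begin{proof}
By orthogonality of the exponentials,
\[
120\,\Nn\,Q(f_n)=\frac1{\Nn}\sum_{\Cn(4)}
\big(5-9\ip{\theta_{\lambda_1}}{\theta_{\lambda_2}}\ip{\theta_{\lambda_3}}{\theta_{\lambda_4}}\big)\,
a_{\lambda_1}a_{\lambda_2}a_{\lambda_3}a_{\lambda_4}.
\]
The degenerate tuples form the three families
\[
(\lambda,-\lambda,\lambda',-\lambda'),\qquad(\lambda,\lambda',-\lambda,-\lambda'),\qquad
(\lambda,\lambda',-\lambda',-\lambda).
\]
With $t=\ip{\theta_\lambda}{\theta_{\lambda'}}$, their weights are $-4$, $5-9t^2$ and $5-9t^2$,
which add up to $-18\ip{T_\lambda}{T_{\lambda'}}$. Any two families share one tuple for each
$\lambda$, and this tuple contributes $-4|a_\lambda|^4$ to the sum. No tuple lies in all three.
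Hence
\[
120\,\Nn\,Q(f_n)=-18\|W_n\|^2+\frac{12}{\Nn}\sum_{\lambda\in\Lambda_n}|a_\lambda|^4+X_n,
\]
where $X_n$ is the contribution of $\Xn(4)$. The middle term has mean $24$ and variance
$O(1/\Nn)$.

No two entries of a non-degenerate tuple are opposite. No two are equal either: for instance,
$\lambda_1=\lambda_2$ gives $\|\lambda_3+\lambda_4\|=2\sqrt n$, and so
$\lambda_3=\lambda_4=-\lambda_1$. Each monomial in $X_n$ is therefore a product of four
independent factors, and has $L^2$-norm one. Since $\E[a_\lambda]=\E[a_\lambda^2]=0$, two such
monomials are orthogonal unless their tuples differ by a permutation. The weights are bounded,
so $\E|X_n|^2\ll|\Xn(4)|/\Nn^2$, which tends to zero by Lemma~\ref{four}.
\end{proof}

\begin{lemma}\label{clt}
We have $\|W_n\|^2\tolaw\frac4{15}\chi$, with convergence of all moments.
\end{lemma}

\begin{proof}
Let $B$ be traceless and symmetric. By \eqref{W}, $\ip{W_n}{B}$ is a centred sum of independent
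variables, whose $k$-th cumulant is $O_{k,B}(\Nn^{1-k/2})$ and so tends to zero for $k\ge3$.
By \eqref{duke},
\[
\Var\ip{W_n}{B}=2\int_{\Sp}\ip{B\theta}{\theta}^2d\mu_n(\theta)
\longrightarrow2\int_{\Sp}\ip{B\theta}{\theta}^2d\sigma(\theta)=\frac4{15}\|B\|^2 .
\]
For the last equality, diagonalize $B$ and use $\int\theta_1^4\,d\sigma=1/5$,
$\int\theta_1^2\theta_2^2\,d\sigma=1/15$ and $\tr B=0$. Thus $\sqrt{15/4}\,W_n$ converges in law
to a standard Gaussian vector in a five-dimensional space, and its moments of each order are
bounded.
\end{proof}

\subsection{Conclusion of the proof}
Lemmas \ref{tail}, \ref{low} and \ref{quartic} show that
\[
\Nn\,\frac{\A-\E[\A]}{\E[\A]}-\Big(\frac15-\frac3{20}\|W_n\|^2\Big)\longrightarrow0
\qquad\text{in }L^2(\mathbb P).
\]
By Lemma~\ref{clt}, and since $\Var(\chi)=10$,
\[
\Nn\,\frac{\A-\E[\A]}{\E[\A]}\tolaw\frac{5-\chi}{25},\qquad
\Nn\,\frac{\sqrt{\Var(\A)}}{\E[\A]}\longrightarrow\frac{\sqrt{10}}{25}.
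\]
Dividing the first relation by the second proves Theorem~\ref{th}. As $\E[\A]=4\sqrt{n/3}$, the
second relation is \eqref{var}. \qed

\appendix

\section{Correlations of length four: proof of Lemma \ref{four}}\label{app}

We turn a non-degenerate correlation into three orthogonal integer vectors and count these by
their lengths. The factorization \eqref{factor} is a version of the one in \cite{BM}.
Lemma~\ref{frames} takes the place of Pall's formula; it adapts Gauss's method of recovering a
primitive vector from its orthogonal lattice \cite{G}.

The divisor function satisfies $\tau(k)\ll k^\eps$. We use two standard companions of this
bound. First, there are at most $2\tau(k)$ square roots of $1$ modulo $k$. Second, for positive
integers $\alpha,\beta,k$, the equation $\alpha x^2+\beta y^2=k$ has at most $6\tau(\alpha k)$
integer solutions. Indeed, $\alpha x+y\sqrt{-\alpha\beta}$ is an integer of norm $\alpha k$ in an
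imaginary quadratic field, which has at most $\tau(\alpha k)$ ideals of that norm and at most six
units.

A \emph{frame} is a triple $(u_1,u_2,u_3)$ of pairwise orthogonal primitive vectors in $\Z^3$.
For $\{i,j,k\}=\{1,2,3\}$ we have $u_j\times u_k=\pm d_iu_i$ with $d_i$ a positive integer. We
call $(d_1,d_2,d_3)$ the \emph{type} of the frame. Multiplying two of the relations
$\|u_j\|\|u_k\|=d_i\|u_i\|$ gives
\begin{equation}\label{lengths}
\|u_1\|^2=d_2d_3,\qquad\|u_2\|^2=d_1d_3,\qquad\|u_3\|^2=d_1d_2 .
\end{equation}

\begin{lemma}\label{frames}
There are $O(g\,(d_1d_2d_3)^\eps)$ frames of type $(d_1,d_2,d_3)$, where $g=\gcd(d_1,d_2,d_3)$.
\end{lemma}

\begin{proof}
Given such a frame, put $L=\Z^3\cap u_3^\perp$ and $D=\|u_3\|^2$. Choose $z\in\Z^3$ with
$\ip{z}{u_3}=1$. Then $\Z^3=L\oplus\Z z$, so $L$ has covolume $\sqrt D$ and contains
$\Z u_1+\Z u_2$ with index $d_3$. As $u_1$ and $u_2$ are primitive, $L$ has a basis
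\[
u_1,\quad(u_2+tu_1)/d_3,\qquad\text{with }0\le t<d_3,\quad\gcd(t,d_3)=1 .
\]
The squared length $(d_1+t^2d_2)/d_3$ of the second vector is an integer. Hence
$\gcd(d_2,d_3)=g$, and the type determines the unit $t^2$ modulo $d_3/g$. This leaves at most
$2g\,\tau(d_3)$ values of $t$.

The projection $p=z-u_3/D$ of $z$ onto $u_3^\perp$ lies in the dual lattice $L^*$ and satisfies
$D\|p\|^2\equiv-1\pmod D$. Since $u_3$ is primitive, $p$ has order exactly $D$ in $L^*/L$. This
group has order $D$, so $p$ generates it.

Now keep this frame fixed. Any frame with the same type and the same $t$ is carried onto it by
a unique orthogonal map $U$, and $U$ carries its plane lattice onto $L$. Thus
\[
U\Z^3=L\oplus\Z(sp+u_3/D)
\]
for some integer $s$, which matters only modulo $D$. The vector $sp+u_3/D$ has integer squared
length, so $s^2\equiv1\pmod D$. There are therefore at most $2\tau(D)$ possibilities for the
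lattice $U\Z^3$, and each determines $U$ up to the $48$ symmetries of $\Z^3$. Altogether there
are at most $192\,g\,\tau(d_3)\tau(d_1d_2)$ frames.
\end{proof}

\begin{lemma}\label{count}
For a positive integer $m$, the equation
\begin{equation}\label{eq}
d_2d_3x_1^2+d_1d_3x_2^2+d_1d_2x_3^2=m
\end{equation}
has $O(m^{7/8+\eps})$ solutions in positive integers $d_i,x_i$.
\end{lemma}

\begin{proof}
The equation is invariant under permutations of the indices. Suppose first that some $x_i$, say
$x_1$, exceeds $m^{1/8}$. Since $d_2d_3\le m/x_1^2$, the number of choices for $(x_1,d_2,d_3)$ is
\[
\ll m^\eps\sum_{x_1>m^{1/8}}\frac m{x_1^2}\ll m^{7/8+\eps}.
\]
For each choice, the equation $d_1(d_3x_2^2+d_2x_3^2)=m-d_2d_3x_1^2$ leaves $O(m^\eps)$
possibilities for $d_1$, and then $O(m^\eps)$ for $(x_2,x_3)$.

Suppose now that every $x_i$ is at most $m^{1/8}$. The smallest $d_i$, say $d_1$, is at most
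$m^{1/2}$, so there are at most $m^{7/8}$ choices for $(x_1,x_2,x_3,d_1)$. For each choice, the
identity
\begin{equation}\label{factor}
(d_2x_1^2+d_1x_2^2)(d_3x_1^2+d_1x_3^2)=mx_1^2+(d_1x_2x_3)^2
\end{equation}
and the divisor bound leave $O(m^\eps)$ possibilities for $(d_2,d_3)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{four}]
Let $(\lambda_1,\dots,\lambda_4)\in\Xn(4)$. The three vectors $\lambda_1+\lambda_2$,
$\lambda_1+\lambda_3$, $\lambda_1+\lambda_4$ are non-zero. Their sum is $2\lambda_1$, so they
determine the tuple. They are pairwise orthogonal, since for example
\[
2\ip{\lambda_1+\lambda_2}{\lambda_1+\lambda_3}=\|\lambda_1+\lambda_2+\lambda_3\|^2-n=0 .
\]
Write them as $x_1u_1$, $x_2u_2$, $x_3u_3$, with positive integers $x_i$ and a frame
$(u_1,u_2,u_3)$ of type $(d_1,d_2,d_3)$. By \eqref{lengths}, equation \eqref{eq} holds with
$m=4n$. If $g=\gcd(d_1,d_2,d_3)$, then the numbers $d_i/g$ and $x_i$ solve \eqref{eq} with
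$m=4n/g^2$. Lemmas \ref{frames} and \ref{count} now give
\[
|\Xn(4)|\ll n^\eps\sum_{g^2\mid4n}g\,\Big(\frac n{g^2}\Big)^{7/8}\ll n^{7/8+\eps}.\qedhere
\]
\end{proof}

\end{document}
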